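\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\arabic*),font=\normalfont}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Pc}{{\mathcal P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
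\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\newtheorem*{theoremC}{Theorem~C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Galois Kummer families of maximal function fields]
{Classification of the Galois Kummer families of maximal function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximal function fields of Giulietti--Korchm\'aros,
Garcia--G\"uneri--Stichtenoth and Beelen--Montanucci all arise from a fixed
Galois extension $E/\F_{q^2}(f)$ by adjoining a root of $f$ of large order.
We determine every pair $(E,f)$ that can be used in this way. There are five
geometric types, namely those of the Fermat, Chebyshev,
Abd\'on--Bezerra--Quoos, Garcia--G\"uneri--Stichtenoth and
Beelen--Montanucci function fields. The classification applies already to a
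single maximal function field over $\F_{Q^2}$, provided that the order of the
root divides $Q\pm1$ and is at least $8d\sqrt Q$, where $d$ is the largest
character degree of the Galois group. In particular, the Skabelund extensions
of the Suzuki and Ree function fields belong to no such family.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $p$ is a prime, $k$ is an algebraic closure of $\F_p$, and $q,r,Q$
are powers of $p$. A function field $F$ of genus $g$ with full constant field
$\F_{Q^2}$ has at most $Q^2+1+2gQ$ rational places, and it is \emph{maximal} when
equality holds. The Hermitian function field, given by $y^Q+y=x^{Q+1}$, is
maximal, and so are its subfields. Ma and Wang \cite{MW1} recently found
equations for its fixed fields under all subgroups of the stabilizer of a
rational place. They also found a subfield that is isomorphic to no Galois
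subfield.

Very few constructions lead beyond the Hermitian function field. Giulietti and
Korchm\'aros \cite{GK} gave the first maximal function fields that it does not
cover. Garcia, G\"uneri and Stichtenoth \cite{GGS} placed them in the family
\begin{equation}
\label{eq:ggs}
 y^q+y=x^{q+1},\qquad z^{(q^j+1)/(q+1)}=x^{q^2}-x\qquad(j\text{ odd}),
\end{equation}
which is maximal over $\F_{q^{2j}}$. The second equation alone had been treated
by Abd\'on, Bezerra and Quoos \cite{ABQ}. Beelen and Montanucci \cite{BM}
obtained a second family by replacing $x^{q^2}-x$ with an invariant of
$\SL_2(q)$; see \cite{MW2} for an extension of that family. Skabelund \cite{Sk}
constructed analogous cyclic extensions of the Suzuki and Ree function fields.
Each of these constructions starts with a Galois extension $E$ of a rational
function field with generator $f$, and adjoins an $m$-th root of $f$. One would
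like to know which other pairs $(E,f)$ can be used.

The available characterizations concern maximal function fields of large genus
or with many automorphisms \cite{RS,BMT,Large}. They lead to subfields of the
Hermitian and Giulietti--Korchm\'aros function fields. We know of no earlier
classification that reaches the families of \cite{GGS,BM} for $j\ge5$.

Here we show that the known pairs are the only ones that admit roots of large
order. We call the following pairs $(E_0,f)$ over $k$ \emph{standard}.
\begin{enumerate}[label=(\Roman*)]
\item $E_0=k(y)$ and $f=1-y^n$, where $p\nmid n$.
\item $E_0=k(y)$ and $f=y^n+y^{-n}$, where $p\nmid n$.
\item $E_0=k(y)$ and $f=A(y)$, where $A$ is additive and separable.
\item $k(x)\subsetneq E_0\subseteq k(x,y)$ with $y^q+y=x^{q+1}$, and
$f=x^{q^2}-x$.
\item $E_0$ is the field $k(x,y)$ with $xy^q-x^qy=1$, or its subfield fixed by
$(x,y)\mapsto(-x,-y)$, and $f=xy^{q^2}-x^{q^2}y$.
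\end{enumerate}
Types (I) and (II) give Fermat and Chebyshev function fields. Types (III), (IV)
and (V) underlie the families of \cite{ABQ}, \cite{GGS} and \cite{BM},
respectively. The fields $E_0$ in (IV) belong to the central family of
\cite[Section~6.1]{MW1}, where their equations are given.

\begin{theoremA}
Let $F/\F_{Q^2}$ be maximal, and let $G\le\Aut(F)$ have a rational fixed field.
Let $d$ be the largest degree of an irreducible complex character of $G$.
Suppose that $\sigma\in\Aut(F)$ centralizes $G$ and induces an automorphism of
order $m$ on $F^G$, where $m$ divides $Q+1$ or $Q-1$ and
\[
 m\ge 8d\sqrt Q .
\]
Then there are a standard pair $(E_0,f)$ and an integer $N$ prime to $p$ such
that $E_0(f^{1/N})$ is a cyclic extension of $Fk$ and
$F^Gk\subseteq k(f^{1/N})$.
\end{theoremA}

Note that $d\le\sqrt{|G|}$. In the families of \cite{GGS,BM} we have
$d\le q+1$, and the hypotheses hold as soon as $q^{j-4}\ge324$. They therefore
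hold for all but finitely many members with $j\ge5$.

The auxiliary group $G$ can be removed from the hypotheses when the Hurwitz
bound is exceeded.

\begin{theoremB}
Let $F/\F_{Q^2}$ be maximal of genus $g\ge2$, and let $B\le\Aut(F)$ have order
greater than $84(g-1)$. Suppose that the centre of $B$ contains an element whose
order $m$ divides $Q+1$ or $Q-1$ and satisfies $m^2\ge8|B|\sqrt Q$. Then
$E_0(f^{1/N})$ is a cyclic extension of $Fk$ for some standard pair $(E_0,f)$
and some $N$ prime to $p$.
\end{theoremB}

For infinite families we obtain the following answer to the question above.
Write $E(f^{1/\infty})$ for the field obtained from $E$ by adjoining all roots
of $f$ of order prime to $p$.

\begin{theoremC}
Let $E/\F_{r^2}(f)$ be a finite Galois extension with full constant field
$\F_{r^2}$. Suppose that, for infinitely many $j$, the equation $z^{m_j}=f$
defines an extension of $E\F_{r^{2j}}$ of degree $m_j$ that is maximal over
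$\F_{r^{2j}}$, where $m_j$ divides $r^j+1$ or $r^j-1$ and
$m_j/r^{j/2}\to\infty$. Then there are a standard pair $(E_0,f_0)$ and a
$k$-isomorphism
\[
 Ek(f^{1/\infty})\simeq E_0(f_0^{1/\infty})
\]
taking $f$ to a constant multiple of a rational power of $f_0$. All five types
occur.
\end{theoremC}

Thus the Suzuki and Ree function fields carry no analogue of \eqref{eq:ggs};
see Corollary~\ref{cor:suzuki}. The theorems describe $F$ over $k$. They do not
decide which exponents and which $\F_{Q^2}$-forms are maximal.

The proof has two parts. In the first, we count rational places along circles
in $\PP^1(\F_{Q^2})$, after descending each circle to $\F_Q$. Maximality then
forces every nontrivial irreducible representation of the Galois group to come
from a hypergeometric sheaf in the sense of Katz \cite[Chapter~8]{ESDE}.
Descent to a subfield was used earlier by Rojas-Le\'on and Wan \cite{RW,RL} to
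improve the Weil bound for Artin--Schreier and Kummer curves. In the second
part, we classify the extensions all of whose representations have this
property. Types (IV) and (V) were already known to give hypergeometric sheaves,
by work of Pink and Sawin (see \cite{KT}) and of Gross \cite{Gross}; what we
need is the converse. The classification of finite simple groups enters once,
through Theorem~\ref{thm:jones}.

The sections are arranged in the following way. Section~\ref{sec:prelim}
introduces conductors, the Kummer closure and admissible extensions.
Section~\ref{sec:count} shows that the function fields in Theorem~A are
admissible. Admissible extensions are classified in Section~\ref{sec:tame} when
they are tame or have $p$-power degree, and in Section~\ref{sec:nonnormal} in
the remaining case. Section~\ref{sec:families} contains the proofs of
Theorems~B and~C.

\section{Conductors and the Kummer closure}
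\label{sec:prelim}

We write $\Gc_E$ for the absolute Galois group of a field $E$, and $\mu_n$ for
the group of $n$-th roots of unity in $k$. All representations are complex and
have finite image. Our references for ramification are \cite{Serre} and
\cite[Chapters~1 and~2]{GKM}.

\subsection{Conductors on the multiplicative group}

Let $V$ be a representation of $\Gc_{k(t)}$. For $a\in\PP^1(k)$, let $I_a$ be an
inertia group and let $\Sw_a(V)$ be the Swan conductor. Put
$\delta(V)=\dim V^{\Gc_{k(t)}}$ and
\begin{align*}
 e(V)&=\Sw_0(V)+\Sw_\infty(V)
 +\sum_{a\in k^*}\bigl(\dim V-\dim V^{I_a}+\Sw_a(V)\bigr),\\
 h(V)&=e(V)+2\delta(V)-\dim V^{I_0}-\dim V^{I_\infty}.
\end{align*}

\begin{lemma}
\label{lem:standard}
These integers have the following properties.
\begin{enumerate}
\item $0\le h(V)\le e(V)$.
\item $e(V\otimes V')\le e(V)\dim V'+e(V')\dim V$.
\item If $p\nmid n$, then restriction from $k(t^n)$ to $k(t)$ multiplies $e$ by
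$n$, and induction from $k(t)$ to $k(t^n)$ preserves $e$.
\item If $V$ comes from a representation of $\Gc_{\F_r(t)}$, then
\[
 \Bigl|\sum_{a\in\PP^1(\F_r)}\tr(\Fr_a\mid V^{I_a})\Bigr|
 \le\delta(V)(r+1)+h(V)\sqrt r .
\]
If $\delta(V)=0$, the Artin $L$-function of $V$ is a polynomial of degree
$h(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Grothendieck--Ogg--Shafarevich formula, $h(V)$ is the dimension of the
first cohomology group of the middle extension of $V$ to $\PP^1$. Also
$\delta(V)\le\dim V^{I_a}$ for every $a$. This gives~(1), and~(4) is Weil's
theorem on Artin $L$-functions. Parts~(2) and~(3) follow place by place from the
break decomposition \cite[Chapter~1]{GKM}.
\end{proof}

The \emph{wild part} of $V$ at $\infty$ is the sum of the nontrivial isotypic
components for the wild inertia group. Swan conductors are integers. Hence, if
$\Sw_\infty(V)=1$, the wild part is irreducible under $I_\infty$. It then has
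the single break $1/w$, where $w$ is its dimension.

\subsection{The Kummer closure and admissible extensions}

Put $K=k(z^{1/\infty})$, with a compatible choice of roots. A \emph{coordinate}
is an element $cz^s$, where $c\in k^*$ and $s\ne0$ is a rational number whose
numerator and denominator are prime to $p$. It is \emph{positive} if $s>0$. For
every coordinate $u$, the field $K$ is the largest extension of $k(u)$ that is
tame at $0,\infty$ and unramified elsewhere. The group $\Gamma_u=\Gal(K/k(u))$
is procyclic of order prime to $p$. If $s=a/b>0$ is in lowest terms, then
$\Gamma_{u^s}$ acts on $u$ through the full group $\mu_a$.

The wild inertia group $\Pc$ at $z=\infty$ is the same for all the fields
$k(u)$. For positive coordinates $u$ and $u^s$, the breaks relative to $u$ are
$s$ times the breaks relative to $u^s$. The characters of $\Pc$ of order $p$ are
the Artin--Schreier characters $\psi(\phi)$, where $\phi=\sum c_sz^s$ is a
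uniquely determined finite sum of positive coordinates. The break of
$\psi(\phi)$ relative to $z$ is the largest exponent in $\phi$.

For $\alpha\in\mathbb Q/\mathbb Z$ of order prime to $p$, we denote by
$\kappa_\alpha(\phi)$ the Kummer character attached to $\phi^\alpha$. The Kummer
characters of a coordinate are trivial on $\Gc_K$.

\begin{definition}
An irreducible representation of $\Gc_K$ is \emph{hypergeometric on the
$u$-line} if it extends to a representation of $\Gc_{k(u)}$ with $e=1$. A finite
Galois extension $E/k(z)$ is \emph{admissible} if $E\cap K=k(z)$, the $p$-rank
of $E$ is zero, and every nontrivial irreducible representation of
$\Gal(E/k(z))=\Gal(EK/K)$ is hypergeometric on some line.
\end{definition}

The line may depend on the representation. Galois subextensions of an admissible
extension are admissible. We call an extension $L/K$ \emph{standard} if $L=E_0K$
for a standard pair $(E_0,f)$ in which $f$ is a coordinate.

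\begin{theorem}
\label{thm:classification}
If $E/k(z)$ is admissible, then $EK/K$ is standard.
\end{theorem}

This is proved in Sections~\ref{sec:tame} and~\ref{sec:nonnormal}, starting from
the following alternative.

\begin{lemma}
\label{lem:alternative}
Let $E/k(z)$ be admissible with group $G$, and put $L=EK$. After replacing $z$
by $1/z$ if necessary, one of the following holds.
\begin{enumerate}
\item \textup{(Tame case.)} The extension $E/k(z)$ is tame. For each inertia
element $g$ of $L/K$ and each irreducible representation $\rho$ of $G$, the rank
of $\rho(g)-1$ is at most one.
\item \textup{(Wild case.)} The extension $L/K$ is unramified outside $\infty$,
and $G$ is generated by the conjugates of the image $P$ of $\Pc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_0$, $G_\infty$ and $G_*$ be the normal subgroups generated by the inertia
groups of $L/K$ over $0$, over $\infty$ and over the other places. Since $e=1$,
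a nontrivial irreducible representation is nontrivial on exactly one of them.
Suppose that two of them, say $A$ and $B$, are nontrivial, and let
$\epsilon_A,\epsilon_B\in\CC[G]$ be their averaging idempotents. Then
$(1-\epsilon_A)(1-\epsilon_B)=0$. However, the coefficient of the identity in
this product is $1-|A|^{-1}-|B|^{-1}+|AB|^{-1}>0$. Hence two of the three groups
are trivial and the third is $G$. The assertions now follow from the definition
of $e$.
\end{proof}

\section{Rational places along circles}
\label{sec:count}

In this section $F,G,\sigma,m,d$ are as in Theorem~A.

\subsection{A normalization}

The automorphism induced by $\sigma$ on $F^G$ is an element of
$\PGL_2(\F_{Q^2})$ whose order $m>2$ divides $Q^2-1$. It is therefore
diagonalizable. Thus $F^G=\F_{Q^2}(z)$, where $\sigma(z)/z$ is a constant of
order $m$. Form $K$ with this $z$.

The field $Fk\cap K$ equals $k(z^{1/n})$ for some $n$, and it is the fixed field
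of a normal subgroup $G_1$ of $G$. The field $F^{G_1}$ has genus zero. Its two
places over $z=0,\infty$ are rational and are fixed by $\sigma$. Hence it is
generated by a coordinate $z_1$, and $\sigma(z_1)/z_1$ is a constant whose order
is divisible by $m$. We replace $G$ by $G_1$, $z$ by $z_1$, and $\sigma$ by a
suitable power. This preserves $K$ and $m$, and it does not increase character
degrees. We may therefore assume that
\[
 Fk\cap K=k(z).
\]

Put $t=z^m$, so that $F^{G\langle\sigma\rangle}=\F_{Q^2}(t)$. Fix a nontrivial
irreducible representation $\rho$ of $G$. Since $\sigma^m$ lies in the centre of
$G$, we can extend $\rho$ to a representation $V$ of $G\langle\sigma\rangle$ on
which $\sigma$ acts by a scalar. Put $e=e(V)$. Then $e\ge1$, because $V$ is
nontrivial on $\Gc_K$.

Consider the group of dilations $t\mapsto at$, $a\in k^*$, that preserve the
isomorphism class of $V$ over $k(t)$. If it contains $\mu_n$, then $V$ extends
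to $\Gc_{k(t^n)}$, since an invariant irreducible representation extends across
a cyclic quotient. In that case $n\mid e$ by Lemma~\ref{lem:standard}(3). This
group is therefore finite, and its order $s$ divides $e$. If $s=e$, then $\rho$
is hypergeometric on the $t^s$-line.

\subsection{The two estimates}

For $a\in\F_{Q^2}^*$, put $\varphi(a)=\tr(\Fr_a\mid V^{I_a})$. Let $D$ be the
group of $m$-th powers in $\F_{Q^2}^*$, and put $\nu=(Q+1)/m$.

\begin{lemma}
\label{lem:estimates}
We have
\[
 Qe-2d\nu\ \le\ \Bigl|\sum_{a\in D}\varphi(a)\Bigr|\ \le\
 s(Q+1)+\nu e\bigl(2d\sqrt Q+4d^2\bigr).
\]
\end{lemma}

\begin{proof}
The Artin $L$-function of $\rho$ for $F/F^G$ divides the $L$-polynomial of $F$,
so all its reciprocal roots equal $-Q$. By Lemma~\ref{lem:standard}, its degree
is $h(\rho)\ge me-2d$. The sum of the local traces of $\rho$ over
$z\in\PP^1(\F_{Q^2})$ is therefore at least $Q(me-2d)$. The local trace at
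$z\ne0,\infty$ is $\varphi(z^m)$, and the other two have absolute value at most
$d$. Dividing by $m$ gives the lower bound.

For the upper bound, divide $D$ into cosets $S=c\F_Q^*$ if $m\mid Q+1$, and into
cosets $S=c\mu_{Q+1}$ if $m\mid Q-1$. There are at most $\nu$ cosets. In the two
cases put
\[
 \gamma_S(t)=c^{Q-1}t,\qquad\text{respectively}\qquad
 \gamma_S(t)=c^{Q+1}/t .
\]
Then $a^Q=\gamma_S(a)$ for $a\in S$. Choose $\beta\in\PGL_2(\F_{Q^2})$ with
$S=\beta(\PP^1(\F_Q))\setminus\{0,\infty\}$. The conjugate of $\beta$ over
$\F_Q$ is $\gamma_S\circ\beta$, since these maps agree on $\PP^1(\F_Q)$.

Write $t=\beta(w)$. Let $T_S$ be the tensor induction of $\beta^*V$ from
$\Gc_{\F_{Q^2}(w)}$ to $\Gc_{\F_Q(w)}$. Its character at an element $g$ outside
the subgroup is the character of $\beta^*V$ at $g^2$. Over $k(w)$ we have
\[
 T_S\simeq\beta^*(V\otimes\gamma_S^*V'),
\]
where $V'$ is the conjugate of $V$ over $\F_Q$.

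Let $w\in\PP^1(\F_Q)$ be such that $\beta(w)\in S$ and $V$ is unramified at
$\beta(w)$. Then $T_S$ is unramified at $w$, and its Frobenius trace there is
$\varphi(\beta(w))$. At most $e+2$ points $w$ and at most $e$ points of $S$ are
left out. Hence $\sum_{a\in S}\varphi(a)$ differs from the sum of all local
traces of $T_S$ by at most $(e+2)d^2+ed\le4ed^2$.

Since $\gamma_S$ preserves $\{0,\infty\}$, Lemma~\ref{lem:standard} gives
$h(V\otimes\gamma_S^*V')\le2de$. The number $h$ is a cohomological dimension, so
it is unchanged by $\beta^*$. Consequently
\begin{equation}
\label{eq:circle}
 \Bigl|\sum_{a\in S}\varphi(a)\Bigr|
 \le\delta(T_S)(Q+1)+2de\sqrt Q+4ed^2 .
\end{equation}

By Schur's lemma, $\delta(T_S)=1$ if $\gamma_S^*V'$ is dual to $V$ over $k(t)$,
and $\delta(T_S)=0$ otherwise. If $\delta(T_S)=\delta(T_{S'})=1$, then the
dilation $\gamma_S^{-1}\circ\gamma_{S'}$ preserves $V$. Different cosets give
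different maps $\gamma_S$, so $\delta(T_S)=1$ for at most $s$ cosets. Summing
\eqref{eq:circle} over the cosets gives the upper bound.
\end{proof}

\begin{proposition}
\label{prop:admissible}
The extension $Fk/k(z)$ is admissible.
\end{proposition}

\begin{proof}
A maximal function field is supersingular, so its $p$-rank is zero. It remains
to show that $s=e$ for each $\rho$. Otherwise $e\ge2$ and $s\le e/2$. Dividing
the inequality of Lemma~\ref{lem:estimates} by $e$ then gives
\[
 \frac{Q-1}2\le\nu\bigl(2d\sqrt Q+4d^2+d\bigr)\le\nu d\bigl(2\sqrt Q+5d\bigr).
\]
From $8d\sqrt Q\le m\le Q+1$ we get $Q>60$ and $5d<\sqrt Q$. The right-hand side
is therefore less than $3\nu d\sqrt Q\le3(Q+1)/8$. This forces $Q<7$, a
contradiction.
\end{proof}

\section{Tame extensions and \texorpdfstring{$p$}{p}-extensions}
\label{sec:tame}

In this section and the next, $E/k(z)$ is admissible with group $G$, and $L=EK$.
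We denote a hypergeometric extension of a representation $\rho$ by
$\widetilde\rho$.

\subsection{The tame case}

\begin{lemma}
\label{lem:tame_abelian}
In the tame case, suppose that $G$ is abelian. Then, for some positive
coordinate $v$, either $L=K((1-v)^{1/n})$, or $p$ is odd and
$L=K(\sqrt{1-v},\sqrt{1+v})$. These extensions have types \textup{(I)} and
\textup{(II)}.
\end{lemma}

\begin{proof}
A nontrivial character of $G$ extends to a tame character on some line with one
ramified point outside $0,\infty$. It is therefore $\kappa_\alpha(1-u)$ for a
unique positive coordinate $u$ and a unique $\alpha\ne0$. If $u$ is the same for
all characters, we have the first alternative.

Otherwise take $\chi_i=\kappa_{\alpha_i}(1-u_i)$, for $i=1,2,3$, with
$u_1\ne u_2$ and $\chi_1\chi_2\chi_3=1$. The three $u_i$ are then distinct. On a
line containing them all, the sets $S_i=\{u_i=1\}$ are distinct cosets of finite
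subgroups of $k^*$, and
\[
 \alpha_1\mathbf 1_{S_1}+\alpha_2\mathbf 1_{S_2}+\alpha_3\mathbf 1_{S_3}=0 .
\]
No point lies in exactly one of the sets, so some point lies in exactly two.
Thus two of the $\alpha_i$ have sum zero, and it follows that no point lies in
all three sets. Each $S_i$ is therefore the disjoint union of its intersections
with the other two.

A coset that is a disjoint union of two cosets splits along a subgroup of index
two. If all three intersections were nonempty, they would be cosets of one group
$\mu$, any two of which differ by the element of order two in $k^*/\mu$. This is
impossible. After renumbering, $S_3$ is the disjoint union of $S_1$ and $S_2$.
Hence $(u_1,u_2,u_3)=(v,-v,v^2)$ and $\alpha_1=\alpha_2$. The same argument
applied to $\chi_1$ and $\chi_2^{-1}$ gives $\alpha_1=-\alpha_2$, so the
$\chi_i$ have order two.

Let $\chi$ be a further nontrivial character, with coordinate $u$. By what we
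have just proved, it has order two, and so $u\notin\{v,-v,v^2\}$. Comparing
$\chi$ with $\chi_1$ gives $u^2=v$, while comparing it with $\chi_2$ gives
$u^2=-v$. Thus there is no such $\chi$. Finally,
$K(\sqrt{1-v},\sqrt{1+v})=K(y)$ with $y^2+y^{-2}=2v$.
\end{proof}

\begin{proposition}
\label{prop:tame}
In the tame case, if $G$ is not abelian, then $L/K$ has type \textup{(II)}.
\end{proposition}

\begin{proof}
Let $g\ne1$ be an inertia element, of order $o$, and put $a=[G:G']$. The rank of
$g-1$ in the regular representation is $|G|(1-1/o)$. The linear characters
contribute at most $a(1-1/o)$ to this rank. By Lemma~\ref{lem:alternative}, the
other irreducible representations contribute at most
$\sum\dim\rho\le(|G|-a)/2$. Hence $o=2$ and equality holds throughout. It
follows that $p$ is odd, and that every nonlinear irreducible $\rho$ has degree
two and is ramified at every branch place of $L/K$. Thus there is one positive
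coordinate $u$ such that the branch locus is $u=1$ and every such $\rho$ is
hypergeometric on the $u$-line.

The groups $A_4$, $S_4$ and $A_5$ have irreducible representations of degree
three. So the projective image of $\rho$ is dihedral, possibly a four-group. It
is normal in the projective image of $\widetilde\rho$ with cyclic quotient, so
the latter is dihedral or $A_4$. In the case of $A_4$, the group $\Gamma_u$
would permute transitively the quadratic subfields of a biquadratic subextension
of $L/K$. This is excluded by Lemma~\ref{lem:tame_abelian}, since $\Gamma_u$
preserves the exponent of a coordinate.

Hence $\widetilde\rho$ is induced from a character $\lambda$ of a quadratic
extension of $k(u)$. This extension is unramified outside $0,1,\infty$, and it is
not contained in $K$ because $\rho$ is irreducible. It is therefore $k(w)$, where
$1-w^2=u$ or $1-w^2=1/u$. Since $e(\widetilde\rho)=1$, the character $\lambda$ is
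tame and is unramified outside $w=\pm1,\infty$. Put $v=u^{1/2}$, and in the two
cases put $\xi=(1+w)/v$ and $\xi'=(1+w)v$. Then
\[
 \xi+\xi^{-1}=2/v,\qquad \xi'+\xi'^{-1}=2v,\qquad
 K(\xi)=K(\xi')=K(\sqrt{1-u}).
\]
Over $K(\xi)$, both $\lambda$ and its conjugate are Kummer characters of $\xi$,
or both are Kummer characters of $\xi'$. Also $K(\xi)\subseteq L$, since $\rho$
becomes reducible over $K(\xi)$.

Put $A=\Gal(L/K(\xi))$. Every irreducible representation of $G$ is a sum of
linear characters on $A$, so $A$ is abelian. The group $G$ is generated by
involutions. By Lemma~\ref{lem:tame_abelian}, its linear characters therefore
factor through $K(\sqrt{1-v},\sqrt{1+v})$. Their restrictions to $A$ are Kummer
characters of $\xi$, because $(\xi+1)^2/\xi=2(1+v)/v$.

The dual of $A$ is thus contained in the union of two groups, namely the Kummer
characters of $\xi$ and those of $\xi'$. It is then contained in one of them.
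Hence $L=K(y)$ with $y^n=\xi$ or $y^n=\xi'$, and $y^n+y^{-n}$ is a coordinate.
\end{proof}

\subsection{Extensions of \texorpdfstring{$p$}{p}-power degree}

Let $H=k(x,y)$, where $y^q+y=x^{q+1}$, and let $U$ be the Sylow $p$-subgroup of
$\Aut(H)$ fixing the pole of $x$. We recall some facts from \cite{GSX} and
\cite[Section~2]{MW1}. The fixed field of $U$ is $k(x^{q^2}-x)$. The centre of
$U$ equals $U'$, has order $q$ and has fixed field $k(x)$. The lower
ramification breaks of $U$ are $1$ and $q+1$, so the upper ones are $1$ and
$1+1/q$. Each nontrivial character of the centre lies under a unique irreducible
representation of $U$, which has degree $q$. The automorphisms
$(x,y)\mapsto(\zeta x,y)$, $\zeta\in\mu_{q+1}$, normalize $U$ and centralize its
centre.

\begin{proposition}
\label{prop:pgroup}
In the wild case, if $G$ is a nontrivial $p$-group, then $L/K$ has type
\textup{(III)} or \textup{(IV)}.
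\end{proposition}

\begin{proof}
A proper subgroup of a $p$-group lies in a proper normal subgroup, so $P=G$.

Every nontrivial linear character has Swan conductor one on some line, and so it
is $\psi(u)$ for a positive coordinate $u$. A sum of coordinates with different
exponents is not a coordinate. Hence the linear characters are $\psi(cu)$,
$c\in W$, for one positive coordinate $u$ and a finite additive subgroup
$W\subset k$. The extension of $k(u)$ that they define has genus zero, since
$h(\psi(cu))=0$. Its Galois group acts by translations on a suitable generator,
so it is given by $A(y)=u$ with $A$ additive. This settles the abelian case.

From now on breaks are taken relative to $u$. Let $\rho$ be irreducible of
degree $n>1$ and hypergeometric on the $u^s$-line, with $s>0$. Its break is
$s/n$. Since $\rho(G)$ has a nontrivial linear character, we have $s/n\ge1$. Let
$\mu$ be the group of roots of unity through which $\Gamma_{u^s}$ acts on $u$.
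Its order is the numerator of $s$, which is prime to $p$. Therefore
\begin{equation}
\label{eq:mu}
 |\mu|\ge s\ge n,\qquad |\mu|>n .
\end{equation}
Conjugation by $\widetilde\rho$ acts on $\rho(G)$. On the linear characters of
$\rho(G)$, viewed as elements of $W$, it acts by multiplication by $\mu$.

\emph{Step 1: the class of $G$ is at most two.} Otherwise choose $\rho$ so that
$R=\rho(G)$ has class three. Then $R'$ is abelian, and its centralizer $R_0$ is a
proper characteristic subgroup containing $R'$. The characters of $R/R_0$ form a
nonzero $\mu$-stable subgroup of $W$, so $[R:R_0]>|\mu|$. On the other hand,
$[R,R']$ consists of scalars. Hence $R_0$ is the stabilizer of each character of
$R'$ occurring in $\rho$, and $[R:R_0]\le n$. This contradicts \eqref{eq:mu}.

\emph{Step 2: the group $W$.} Now $R=\rho(G)$ has class two. The commutator gives
a nondegenerate alternating form on $R/Z(R)$, which has order $n^2$. The dual of
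this group is
\[
 W_\rho=\{c\in W:\rho\otimes\psi(cu)\simeq\rho\}.
\]
The form is invariant under a generator $\zeta$ of $\mu$, so $\zeta^{-1}$ is
conjugate to $\zeta$ over $\F_p$. Since $|\mu|\ge3$, we have
$\F_p(\zeta)=\F_{q^2}$ and $\zeta^{q+1}=1$ for some power $q$ of $p$. The group
$W_\rho$ is a vector space over $\F_{q^2}$, so $q\le n$. Together with
\eqref{eq:mu}, this gives
\[
 n=q,\qquad |\mu|=q+1,\qquad s=q+1,
\]
and $W_\rho$ is a line over $\F_{q^2}$.

Put $\Gamma=\Gamma_{u^{q+1}}$. The same conclusions apply to
$\rho\otimes\psi(cu)$ for each $c\in W$, so this representation is also
$\Gamma$-invariant. Thus $(\zeta-1)c\in W_\rho$, and $W=W_\rho$. In particular
$q$ does not depend on $\rho$. After rescaling $u$, we have $W=\F_{q^2}$ and
$L^{G'}=K(x)$ with $x^{q^2}-x=u$.

\emph{Step 3: comparison with the Hermitian function field.} The
$\mu_{q+1}$-invariant alternating $\F_p$-forms on $\Gal(K(x)/K)=\F_{q^2}$ are the
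$q$ forms
\[
 (b,b')\longmapsto\operatorname{Tr}_{\F_{q^2}/\F_p}(abb'^q),\qquad a^q+a=0 .
\]
The $q-1$ nonlinear irreducible representations of $U=\Gal(HK/K)$ are
$\Gamma$-invariant and have distinct commutator forms. One of them, say $\rho_H$,
therefore has the same form as $\rho$. An irreducible projective representation
of a finite abelian group is determined by its commutator form. Hence
$\rho\simeq\rho_H\otimes\theta$ for a character $\theta$ of $\Gc_K$. This
character has $p$-power order, is unramified outside $\infty$, and has break at
most $1+1/q$.

The possible $\theta$ form a torsor under the $p$-group $W$, and $\Gamma$ has
order prime to $p$. We can therefore choose $\theta$ to be $\Gamma$-invariant.
It then extends to the $u^{q+1}$-line, where its Swan conductor is an integer
not exceeding $1/q$. So the extension is tame, and $\theta=1$.

Every irreducible representation of $G$ thus factors through $HK$, and
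$K(x)\subsetneq L\subseteq HK$.
\end{proof}

\section{Extensions with a non-normal Sylow \texorpdfstring{$p$}{p}-subgroup}
\label{sec:nonnormal}

It remains to treat the wild case when $G$ is not a $p$-group. Then $P$ is not
normal in $G$. We first restrict the characters of $P$, then treat simple
groups, and finally determine the possible normal subgroups.

\subsection{The Sylow subgroup and its characters}

Let $N$ be the stabilizer of the place of $E$ with wild inertia group $P$. Thus
$N=P\rtimes C$ with $C$ cyclic. Since $E$ has $p$-rank zero, the
Deuring--Shafarevich formula shows that each element of order $p$ fixes exactly
one place. Hence $N$ contains the normalizer of every nontrivial subgroup of
$P$. It follows that $P$ is a Sylow subgroup, that $N=N_G(P)$, and that distinct
conjugates of $P$ intersect trivially.

\begin{lemma}
\label{lem:multiplicity}
The group $P$ is elementary abelian, and there is a positive coordinate $u$ with
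the following properties.
\begin{enumerate}
\item Every nontrivial character of $P$ is $\psi(cu+\text{lower terms})$ with
$c\ne0$, and it is determined by $c$.
\item Let $\rho\ne1$ be irreducible, with wild part of dimension $w(\rho)$. Then
$\rho$ is hypergeometric on the $u^{w(\rho)}$-line, and each nontrivial character
of $P$ occurs in $\rho$ at most once.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_1$ be the last nontrivial ramification subgroup of $P$. Suppose that
$P/P_1$ has a nontrivial linear character $\theta$. The wild part of an
irreducible representation of $G$ has a single break, so each one containing
$\theta$ is trivial on $P_1$. Hence $P_1$ lies in the kernel of $\Ind_P^G\theta$.
That kernel lies in every conjugate of $P$ and is trivial, a contradiction.

Thus $P=P_1$ is elementary abelian, and its nontrivial characters have a common
break. Choose $u$ so that this break is one. This gives~(1).

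If $\rho$ is hypergeometric on the $u^s$-line, with $s>0$, then its break there
is $1/w(\rho)=1/s$. The inertia group of that line permutes the characters of
$\Pc$ occurring in $\rho$, and it multiplies their leading coefficients by all
elements of $\mu_{w(\rho)}$. So the wild part contains $w(\rho)$ distinct
characters, which proves~(2).
\end{proof}

\begin{lemma}
\label{lem:structure}
There is a normal subgroup $M$ of order prime to $p$ such that $G/M$ is either
nonabelian simple or of order $p$. If $|P|>p$, then $M$ is central.
\end{lemma}

\begin{proof}
Let $M_0$ be a maximal normal subgroup. Suppose that $G/M_0$ is nonabelian. If
$M_0\cap P\ne1$, the Frattini argument gives $G=M_0N$, which is impossible since
$N$ is solvable. So we may take $M=M_0$.

Otherwise $G/M_0$ has order $p$, and $C$ fixes a nontrivial character of $P$. An
element of $C$ multiplies all leading coefficients by the same root of unity, so
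$C$ centralizes $P$. By Burnside's transfer theorem, $G$ has a normal
$p$-complement $M$.

In both cases, if $|P|>p$, then $M$ is generated by the centralizers in $M$ of
the nontrivial elements of $P$ \cite[Theorem~6.2.4]{Gor}. These lie in $N$, so
$[M,P]\subseteq M\cap P=1$. Since the conjugates of $P$ generate $G$, the group
$M$ is central. In the second case this would make $P$ normal, so there $|P|=p$.
\end{proof}

\subsection{Simple groups}

The next lemma recognizes type (V).

\begin{lemma}
\label{lem:dickson}
Let $q\ge3$ and let $t$ be a positive coordinate. Let $Y/k(t)$ be a Galois
extension of genus zero with group $\PGL_2(q)$, tamely ramified at $0$ and wildly
ramified at $\infty$. Then $YK/K$ has type \textup{(V)}. For odd $q$, so does
every $\SL_2(q)$-extension of $K$ that contains $YK$ and is unramified outside
$\infty$.
\end{lemma}

\begin{proof}
By Dickson's classification of the finite subgroups of $\PGL_2(k)$, we have
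$Y=k(T)$ with the usual action. Then $t$ is a constant multiple of
\[
 J=\frac{(T^{q^2}-T)^{q+1}}{(T^q-T)^{q^2+1}} .
\]
Let $x,y,f$ be as in (V), with $T=y/x$. Then $f^{q+1}=J$, so $f$ is a coordinate.
The extension $k(x,y)/k(f)$ has group $\SL_2(q)$ and is unramified outside
$\infty$ \cite[Chapter~2]{Bon}. The fixed field of $\pm1$ is $k(T,f)$, which
proves the first assertion.

Two surjections $\Gc_K\to\SL_2(q)$ as in the second assertion differ by an
automorphism of $\SL_2(q)$ and a quadratic character. That character is tame and
is unramified outside $\infty$, so it is trivial on $\Gc_K$.
\end{proof}

We use the following result of Feit and Jones \cite[Theorem~3]{Jones}.

\begin{theorem}
\label{thm:jones}
A primitive permutation group of degree $n$ that contains a regular cyclic
subgroup is one of the following:
\begin{enumerate}
\item a subgroup of $\mathrm{AGL}_1(n)$, with $n$ prime;
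\item $S_n$ or $A_n$;
\item a group between $\PGL_a(\ell)$ and $\mathrm{P\Gamma L}_a(\ell)$, acting on
points or hyperplanes, where $a\ge2$ and $\ell$ is a prime power;
\item $\PSL_2(11)$, $M_{11}$ or $M_{23}$, of degree $11$, $11$ or $23$,
respectively.
\end{enumerate}
\end{theorem}

\begin{proposition}
\label{prop:simple}
If $G$ is nonabelian simple, then $G\simeq\PSL_2(q)$ with $q=|P|$, and $L=YK$ for
a field $Y$ as in Lemma~\ref{lem:dickson}.
\end{proposition}

\begin{proof}
Every nontrivial irreducible $\rho$ is faithful, so $L$ is Galois over
$k(u^{w(\rho)})$. It is also Galois over $k(z)$. The intersection of all these
fields is $k(u^\gamma)$ for a positive integer $\gamma$, and $L$ is Galois over
it. Let $\widetilde G$ be the Galois group, and let $I_0$ and
$I_\infty\supseteq P$ be inertia subgroups. The group $I_0$ is procyclic.

Let $R$ be an irreducible representation of $\widetilde G$ lying over some
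$\rho\ne1$. By Clifford theory, $R$ is induced from an extension of $\rho$ to its
stabilizer. This stabilizer corresponds to a field $k(u^{w'})$ with
$w(\rho)\mid w'$. Two extensions of $\rho$ to the same line differ by a Kummer
character and have the same $e$. So Lemma~\ref{lem:standard}(3) gives
$e(R)=w(\rho)/w'$, and this integer must be $1$. By Lemma~\ref{lem:standard}(1),
\begin{equation}
\label{eq:disjoint}
 \dim R^{I_0}+\dim R^{I_\infty}\le1 .
\end{equation}

Let $\Omega$ be the set of Sylow $p$-subgroups of $G$. The group $G$ is
transitive on $\Omega$, and $I_\infty$ fixes a point. Hence every nontrivial
$\widetilde G$-constituent of $\CC[\Omega]$ is nontrivial on $G$ and has a
nonzero $I_\infty$-invariant vector. By \eqref{eq:disjoint}, the only
$I_0$-invariant functions on $\Omega$ are the constants. Thus $I_0$ is
transitive on $\Omega$.

Let $G^*$ be the image of $\widetilde G$ in $\Aut(G)$. Every nontrivial normal
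subgroup of $G^*$ contains $G$, so $G^*$ is faithful on $\Omega$. It contains a
full cycle $\tau$ generating the image of $I_0$. If there were a nontrivial
system of $b$ blocks, then $\tau^b\ne1$ would fix every block, and so would $G$.
Hence $G^*$ is primitive.

The point stabilizer $N$ in the socle $G$ is metabelian. In
Theorem~\ref{thm:jones} this leaves only
$\PGL_2(q)\le G^*\le\mathrm{P\Gamma L}_2(q)$ on $q+1$ points, which includes
$A_5$ and $S_5$ for $q=4$. Here $q=|P|$, because $P$ is a normal Sylow subgroup
of $N$.

The inertia group of $L/k(z)$ at $\infty$ maps onto $N$ under
$\Gal(L/k(z))=G\times\Gamma_z\to G$. Since $\widetilde G=GI_\infty$, the point
stabilizer in $G^*$ is the image of $I_\infty$. It is therefore cyclic modulo
$P$, which excludes field automorphisms. So $G^*=\PGL_2(q)$. The cyclic quotient
of order $q-1$ acts faithfully on $P$. By Lemma~\ref{lem:multiplicity}(1) it acts
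as $\mu_\gamma$, and hence $\gamma=q-1$.

Let $Y/k(u^\gamma)$ be the extension with group $G^*$, so that $L=YK$. It is
ramified only at $0$ and $\infty$, with inertia groups of orders $q+1$ and
$q(q-1)$. Its only positive break is $1/(q-1)$. The Hurwitz formula gives
\[
 2g(Y)-2=(q^3-q)\Bigl(-\frac1{q+1}-\frac1{q(q-1)}+\frac{1-1/q}{q-1}\Bigr)=-2 .
 \qedhere
\]
\end{proof}

\subsection{The normal subgroup of order prime to \texorpdfstring{$p$}{p}}

Let $M$ be as in Lemma~\ref{lem:structure}.

\begin{lemma}
\label{lem:moved}
Suppose that $M$ is not central, so that $P=\langle\pi\rangle$ has order $p$.
Then $\pi$ moves some irreducible character of $M$. Every such character
$\lambda$ is linear, its stabilizer in $G/M$ is abelian, and $\pi$ moves exactly
$p$ of its $G$-conjugates.
\end{lemma}

\begin{proof}
Suppose that $\pi$ fixes all irreducible characters of $M$. It then fixes every
conjugacy class. The classes have size prime to $p$, so $C_M(\pi)$ meets each of
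them and must equal $M$. This would make $M$ central.

Let $\lambda$ be moved, and let $\rho$ be any irreducible representation of $G$
over $\lambda$. A nontrivial $P$-orbit of $M$-isotypic components of $\rho$ gives
as many copies of the regular representation of $P$ as the dimension of one
component. By Lemma~\ref{lem:multiplicity}(2), there is only one such orbit and
the components have dimension one. Thus $\lambda$ is linear. By the Clifford
correspondence, all irreducible representations of its stabilizer $G_\lambda$
over $\lambda$ are linear. So $G_\lambda'$ lies in the kernel of
$\Ind_M^{G_\lambda}\lambda$, which is contained in $M$.
\end{proof}

\begin{proposition}
\label{prop:nonsolvable}
If $G/M$ is nonabelian simple, then $L/K$ has type \textup{(V)}.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:simple}, applied to $E^M$, gives $G/M\simeq\PSL_2(q)$.
Suppose that $M$ is not central. Then $q=p\ge5$, and the abelian subgroups of
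$\PSL_2(p)$ have order at most $p$. An element of order $p$ therefore moves at
least $p(p-1)/2>p$ cosets of any abelian subgroup. This contradicts
Lemma~\ref{lem:moved}.

So $M$ is central. The group $G/G'$ is both a $p$-group and a quotient of $M$, so
$G$ is perfect. The prime-to-$p$ part of the Schur multiplier of $\PSL_2(q)$ has
order $\gcd(2,q-1)$. Hence $G$ is $\PSL_2(q)$ or $\SL_2(q)$, and
Lemma~\ref{lem:dickson} applies.
\end{proof}

\begin{proposition}
\label{prop:solvable}
If $G/M$ has order $p$, then either $p=2$ and $L/K$ has type \textup{(II)}, or
$p=3$ and $L/K$ has type \textup{(V)} with $q=3$.
\end{proposition}

\begin{proof}
The group $M$ is not central, since $P$ is not normal. After rescaling $u$, we
have $L^M=K(y)$ with $y^p-y=u$. Let $\Lambda$ be the group of linear characters
of $M$. It is nontrivial by Lemma~\ref{lem:moved}. No $\lambda\ne1$ in $\Lambda$
is fixed by $\pi$, because $G$ has no nontrivial quotient of order prime to $p$.

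Let $\lambda\ne1$ lie in $\Lambda$. Then $\rho=\Ind_M^G\lambda$ is irreducible
with $w(\rho)=p-1$, so it is hypergeometric on the $u^{p-1}$-line. The stabilizer
of $\lambda$ in $\Gal(K(y)/k(u^{p-1}))$ is a complement to $\Gal(K(y)/K)$. All
complements are conjugate, and one of them has fixed field $k(y^{p-1})$. By
Clifford theory, a conjugate of $\lambda$ extends to a character of
$\Gc_{k(y^{p-1})}$. This extension has order prime to $p$ and is unramified
outside $y^{p-1}=0,1,\infty$. Since $y^{p-1}-1=u/y$, its restriction to $K(y)$ is
a Kummer character of $y$.

Thus every element of $\Lambda$ has the form $\kappa_\alpha(y-a)$ with
$a\in\F_p$, and $\Lambda$ is stable under translation of $a$. A product
$\prod_a\kappa_{\alpha_a}(y-a)$ is trivial over $K(y)$ exactly when the vector
$(\alpha_a)$ is constant. Take $\alpha\ne0$ with $\kappa_\alpha(y)\in\Lambda$.
Then $\kappa_\alpha(y)\kappa_{-\alpha}(y-1)\in\Lambda$, so the vector
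$(\alpha,-\alpha,0,\ldots,0)$ of length $p$ is constant outside one position.
Hence either $p=2$, or $p=3$ and $2\alpha=0$.

A nonlinear irreducible representation of $M$ is $\pi$-invariant by
Lemma~\ref{lem:moved}, and so it extends to $G$. Apply
Lemma~\ref{lem:multiplicity}(2) to the twists of this extension by the characters
of $G/M$. It follows that every eigenvalue of $\pi$ is simple. The degree is
therefore at most $p$, and it is less than $p$ since it divides $|M|$.

If $p=2$, then $M$ is abelian. Its characters are Kummer characters of $y$, or
equivalently of $\xi=(y+1)/y=u/y^2$. Thus $L=K(\xi^{1/n})$ with
$\xi+\xi^{-1}=1/u$, which has type (II).

If $p=3$, then $M/M'$ is a four-group and $L^{M'}=YK$, where
\[
 Y=k\bigl(y,\sqrt{y(y-1)},\sqrt{y(y+1)}\bigr).
\]
This field has genus zero and is Galois over $k(u^2)$ with group
$S_4\simeq\PGL_2(3)$, as in Lemma~\ref{lem:dickson}. Consider an extension to $G$
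of a nonlinear irreducible representation of $M$, necessarily of degree two. Its
projective image is generated by elements of order three and has a nontrivial
normal $3$-complement, so it is $A_4$. Hence $M'$ acts by scalars in every
irreducible representation of $M$, and it is central in $M$. Since $M/M'$ is a
four-group, we get $|M'|\le2$. As $G$ has no quotient of order two, it is $A_4$
or $\SL_2(3)$. Lemma~\ref{lem:dickson} finishes the proof.
\end{proof}

Theorem~\ref{thm:classification} follows from Lemmas~\ref{lem:alternative},
\ref{lem:tame_abelian} and~\ref{lem:structure} together with
Propositions~\ref{prop:tame}, \ref{prop:pgroup}, \ref{prop:nonsolvable}
and~\ref{prop:solvable}.

\begin{proof}[Proof of Theorem~A]
By Proposition~\ref{prop:admissible} and Theorem~\ref{thm:classification}, there
is a standard pair $(E_0,f)$ in which $f$ is a coordinate and
\begin{equation}
\label{eq:closure}
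 FK=E_0K .
\end{equation}
For a sufficiently divisible integer $N$ prime to $p$, the field $k(f^{1/N})$
contains $z$, and $Fk(f^{1/N})=E_0(f^{1/N})$. This field is cyclic over $Fk$,
because $k(f^{1/N})$ is cyclic over $k(z)$.
\end{proof}

\section{Large centralizers and infinite families}
\label{sec:families}

\subsection{Groups beyond the Hurwitz bound}

We use the fact that the Hurwitz bound holds for groups of order prime to $p$.

\begin{proof}[Proof of Theorem~B]
Let $\sigma$ be the given central element, and let $G$ be the subgroup generated
by the $p$-elements of $B$. The group $B/G$ has order prime to $p$ and acts
faithfully on $F^G$. Let $g'$ be the genus of $F^G$. If $g'\ge2$, then
\[
 |B|\le84|G|(g'-1)\le84(g-1).
\]
If $g'=1$, then $Fk/F^Gk$ is ramified at some place. Its stabilizer in $B/G$ has
order at most six, so there are at least $[B:G]/6$ branch places. Hence
$2g-2\ge|B|/12$. Both cases contradict the hypothesis, and so $F^G$ is rational.

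Put $Z=G\cap\langle\sigma\rangle$, and let $d$ be the largest character degree of
$G$. Since $Z$ is central, we have $d^2\le[G:Z]\le|B|/m$. Choose an irreducible
representation of $G$ that is faithful on $Z$. Its determinant has $p$-power
order and is therefore trivial on $Z$. So $|Z|$ divides its degree, and
$|Z|\le d$. The order of $\sigma$ on $F^G$ is thus
\[
 \frac m{|Z|}\ge\frac md\ge\frac{8|B|\sqrt Q}{md}\ge8d\sqrt Q ,
\]
and Theorem~A applies.
\end{proof}

\subsection{Kummer families}

\begin{proof}[Proof of Theorem~C]
Put $G=\Gal(E/\F_{r^2}(f))$ and $Q=r^j$. The field $F=E\F_{Q^2}(z)$ has Galois
group $G\times\mu_{m_j}$ over $\F_{Q^2}(f)$, and $F^G=\F_{Q^2}(z)$. For large $j$
the hypotheses of Theorem~A hold, and \eqref{eq:closure} is the required
isomorphism.

We now exhibit the five types, taking $j$ odd. If $n\mid r+1$, then
$z^{Q+1}=1-y^n$ defines a subfield of the Hermitian function field
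$z^{Q+1}+b^{Q+1}=1$. This gives type (I).

For type (II), put $n'=2n$ if $p$ is odd and $n'=n$ if $p=2$. Suppose that
$n'\mid r+1$, and put $m=(Q+1)/n'$. In the Hermitian function field
$a^{Q+1}+1=b^{Q+1}$, the functions $y=a^m$ and $z=b^{2n}/a^n$ satisfy
$z^m=y^n+y^{-n}$.

Types (III), (IV) and (V) occur with $r=q$ and $m_j=(q^j+1)/(q+1)$, by the
maximality theorems of \cite{ABQ}, \cite{GGS} and \cite{BM}.
\end{proof}

Let $E$ be the Suzuki function field over $\F_r$, with $r=2^{2a+1}\ge8$, or the
Ree function field over $\F_r$, with $r=3^{2a+1}\ge27$. In the usual coordinates,
a Sylow $p$-subgroup $G$ of $\Aut(E)$ has fixed field $\F_r(x^r-x)$. Its order is
$r^2$ or $r^3$, respectively. Skabelund's maximal function fields \cite{Sk} are
given by $z^m=x^r-x$ with $m=r-\sqrt{pr}+1$.

\begin{corollary}
\label{cor:suzuki}
Suppose that $\F_r\subseteq\F_{Q^2}$, that $m$ divides $Q+1$ or $Q-1$, and that
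$m\ge8\sqrt{|G|Q}$. Then the extension of $E\F_{Q^2}$ given by $z^m=x^r-x$ is not
maximal over $\F_{Q^2}$.
\end{corollary}

\begin{proof}
The extension has degree $m$, because $x^r-x$ has simple zeros. If it were
maximal, then \eqref{eq:closure} would make $G$ the group of a standard
extension. A nonabelian $p$-group occurs only in type (IV), where its
abelianization has order $q^2$. Here $G$ is nonabelian, and its abelianization has
order $r$, which is not a square.
\end{proof}

\begin{remark}
Skabelund's extension of the Suzuki function field is maximal for $Q=r^2$. There
$m\mid Q+1$, and $m/\sqrt Q\to1$ as $r\to\infty$. Hence \eqref{eq:closure} fails
if the bound in Theorem~A is weakened to $m\ge(1-\varepsilon)\sqrt Q$.
\end{remark}

\begin{remark}
The Galois hypothesis in Theorem~C cannot simply be omitted. For coprime $a,b$,
the equations $z^{Q+1}=y^a(1-y)^b$ define subfields of Hermitian function fields,
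although $K(y)/K$ is in general not Galois. We do not classify the non-Galois
families.
\end{remark}

\end{document}
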